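\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cart}{\mathbin{\Box}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Minor-Universality and Prisms of Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minor-universality $m(G)$ of a graph $G$ is the largest integer $m$
such that every graph with at most $m$ edges and no isolated vertices is
a minor of $G$. Benjamini, Kalifa and Tzalik (2025) asked whether
$m(K_2\cart G)=\Omega(n/D)$ for every connected vertex-transitive graph
$G$ with $n$ vertices and diameter $D$.

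Our main result is that the answer is no. For every $\eps>0$ there are
connected $14$-regular Cayley graphs $G$, with $n/D$ arbitrarily large,
for which $m(K_2\cart G)\le m(K_3\cart G)<\eps n/D$. One step of the proof resembles a
construction of Chandran, Kostochka and Raju, who built clique minors in
Cartesian products from families of lines that are forced to meet.

We also record two bounds in the other direction, valid for every
connected vertex-transitive graph $G$. Here $c$ is an absolute constant.
\begin{enumerate}
\item If $k=n/D$ is large, then $m(K_2\cart G)\ge k/\log^{c}k$.
\item If $q\ge c\log n$, then
$m(K_q\cart G)\ge\lfloor qn/(300D)\rfloor$.
\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Definitions and notation}

Graphs are undirected, and they are finite and simple unless we say
otherwise. Paths do not repeat vertices. Logarithms are natural.

A graph $H$ is a {\em minor} of $G$ if it arises from a subgraph of $G$ by
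contracting edges. If $H$ has maximum degree at most $3$, this happens
exactly when $G$ contains a subdivision of $H$. We write $m(G)$ for the
largest $m$ such that all graphs with at most $m$ edges and no isolated
vertices are minors of $G$.

A graph on $h$ vertices is a {\em $\kappa$-expander} if every set $S$ of at
most $h/2$ vertices is joined to its complement by at least $\kappa|S|$
edges. We fix an absolute constant $\kappa>0$ such that cubic
$\kappa$-expanders on $h$ vertices exist for all large even $h$ \cite{Bol}.

A graph is {\em vertex-transitive} if its automorphism group is transitive
on the vertices. Suppose that such a graph is connected, with $n\ge2$
vertices and diameter $D$. A random shortest path between two random
vertices contains any given vertex with probability at most $(D+1)/n$. So
on average there is room for about $n/D$ such paths. They may be forced to
cross, as in a toroidal grid, and it is natural to hope that a second copy
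of the graph removes this difficulty. The following is the first part of
Question 5 in \cite{BKT}.

\medskip\noindent
\textbf{Question: (Benjamini, Kalifa and Tzalik \cite{BKT})}
\textit{Is $m(K_2\cart G)=\Omega(n/D)$ for every connected
vertex-transitive graph $G$ with $n$ vertices and diameter $D$?}

\medskip
The bound holds in the standard examples. Benjamini, Kalifa and Tzalik
proved that the hypercube satisfies $m(Q_d)=\Omega(2^d/d)$, and Hogan,
Michel, Scott, Tamitegama, Tan and Tsarev \cite{HMSTTT} gave a matching
upper bound. For expanders of bounded degree, whose diameter is of order
$\log n$, Krivelevich and Nenadov (see \cite{Kri}) showed that
$m(G)=\Omega(n/\log n)$. This improved a result of Kleinberg and Rubinfeld
\cite{KR}. For three-dimensional grids, a bound of this kind goes back to
Kolmogorov and Barzdin (see \cite{BKT}).

\subsection{Cartesian products and Cayley graphs}

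The {\em Cartesian product} $F\cart G$ has vertex set $V(F)\times V(G)$.
Two vertices are adjacent when they agree in one coordinate and are
adjacent in the other. Thus $K_q\cart G$ consists of $q$ copies of $G$,
called {\em layers}. The $q$ copies of a vertex $x$ form a clique, called
the {\em fibre} of $x$. The graph $K_2\cart G$ is the {\em prism} of $G$.

Chandran, Kostochka and Raju \cite{CKR} found the asymptotic order of the
largest clique minor of $K_h\cart K_l$. Their construction places the
parallel classes of an affine plane in different layers. Lines from
different classes always meet, so their copies are joined inside a fibre.
Wood \cite{Wood}, and Reed and Wood \cite{RW}, related the clique minors of
the prism of $G$ to the treewidth of $G$.

If a group $\Gamma$ is generated by $S$, its {\em Cayley graph}
$\Cay(\Gamma,S)$ has vertex set $\Gamma$ and edges $\{x,xs\}$ for
$x\in\Gamma$ and $s\in S$. It is connected and vertex-transitive. The
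{\em length} of an element is its distance from the identity in this graph.
We denote free products by $*$, and the free group with basis $S$ by
$F(S)$.

\subsection{Our results}

We answer the question in the negative. The examples have a fixed degree,
so the answer remains negative if the implied constant may depend on the
degree. They also rule out a third layer.

\medskip\noindent
\textbf{Result 1.} For every $\eps>0$ there are connected $14$-regular
Cayley graphs $G$, with $n/D$ arbitrarily large, such that
$m(K_2\cart G)\le m(K_3\cart G)<\eps n/D$.

\medskip
The proof may be compared with the construction of \cite{CKR}. There, lines that
meet are put in different layers, and each forced meeting produces an edge
of the minor. When there are only three layers, forced meetings become an
obstruction. The proof has two steps.

First we find, in a Cayley graph of $\SL_2(p)$, a family of paths of which
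any large subfamily has four members through one vertex. For this
we use the expansion theorem of Bourgain and
Gamburd \cite{BG}. We apply it twice: once to make many pairs of paths run
together, and once to make two such pairs cross.

Then we build a Cayley graph that is tiled by copies of the first one.
In it, a path can travel quickly over a long distance only by crossing
many tiles in the prescribed way. A subdivision of a large expander needs
many paths that travel far.

\medskip\noindent
\textit{Remark.} Three ideas are borrowed. Large girth is used to
force prescribed paths by Andrews et al.\ \cite{ACGKTZ}, whose examples for
routing with congestion are random and not vertex-transitive. The use of a
semidirect product, to let one generator stand for a whole orbit of
vectors, appears in Alon, Lubotzky and Wigderson \cite{ALW}. The bound on
expander minors by summing over coordinate cuts follows \cite{HMSTTT}.

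\medskip
The next two results limit how badly the proposed bound can fail. Both
follow from known methods, and we include the short proofs.

\medskip\noindent
\textbf{Result 2.} There is a constant $c$ such that, if $G$ is connected
and vertex-transitive and $k=n/D$ is sufficiently large, then
$m(K_2\cart G)\ge k/\log^c k$.

\medskip\noindent
\textbf{Result 3.} There is a constant $c$ such that, if $G$ is connected
and vertex-transitive and $q\ge c\log n$, then
$m(K_q\cart G)\ge\lfloor qn/(300D)\rfloor$.

\medskip
We do not know whether Result 1 extends to every fixed number of layers.
The second part of the question in \cite{BKT} asks which vertex-transitive
graphs themselves satisfy $m(G)=\Omega(n/D)$. Result 1 gives new graphs
that do not, but we make no attempt at a classification.

\section{Minor-Universality for $K_2\cart G$ and $K_3\cart G$}

\subsection{Lines in $\SL_2(p)$}

For an odd prime $p$ let $\Gamma_p=\SL_2(p)$. For a function $f$ on
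$\Gamma_p$ we write $\E f$ for its average and $\|f\|_2$ for
$(\sum_y f(y)^2)^{1/2}$. We use the flattening lemma of Bourgain and
Gamburd in the following form.

\begin{lemma}[\cite{BG}]\label{flat}
For every $0<\gamma<3/4$ there is $\gamma'>0$ such that the following holds
for all large $p$. Let $\nu$ be a symmetric probability measure on
$\Gamma_p$ that gives mass less than $p^{-\gamma}$ to every coset of every
proper subgroup. If $\|\nu\|_2>p^{-3/2+\gamma}$, then
$\|\nu*\nu\|_2\le p^{-\gamma'}\|\nu\|_2$.
\end{lemma}

The next lemma is implicit in \cite{BG}, where the classical results of
Dickson, Kesten and Frobenius used below can also be found. We repeat the
argument because we need the exponent to be independent of $k$.

\begin{lemma}\label{spec}
There is an absolute constant $c_0>0$ with the following property. Let
$k\ge4$, and let $s_1,\dots,s_k\in\SL_2(\Z)$ have operator norm at most
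$k^3$ and freely generate a free group. Then for all sufficiently large
$p$, the operator
$$Mf(y)=\frac1{2k}\sum_{r=1}^k\bigl(f(ys_r)+f(ys_r^{-1})\bigr)$$
has norm at most $k^{-c_0}$ on the functions on $\Gamma_p$ with average
zero.
\end{lemma}

\begin{proof}
Put $\ell=\lfloor\log p/(200\log k)\rfloor$. Let $\nu$ be the distribution
modulo $p$ of a product of $\ell$ independent uniform elements of
$\{s_1^{\pm1},\dots,s_k^{\pm1}\}$. A word of length at most $32\ell$ has
norm at most $k^{96\ell}\le\sqrt p$. So if it is trivial modulo $p$, then it
is trivial in the free group.

Let $\Lambda$ be a proper subgroup of $\Gamma_p$, and let $W$ be the set of
elements of length at most $2\ell$ in the free group that reduce into
$\Lambda$. By Dickson's classification, $|\Lambda|\le120$ or $\Lambda$ is
metabelian. In the first case $|W|\le120$. In the second case the
commutators $[x,y]$ with $x,y\in W$ commute with each other in the free
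group. They therefore lie in one cyclic subgroup and take at most
$16\ell+1$ values. For fixed $x\ne1$, the value of $[x,y]$ determines $y$
up to the centralizer of $x$. This centralizer is cyclic, which leaves at
most $8\ell+1$ choices of $y\in W$. In both cases $|W|=O(\ell^2)$.

By Kesten's bound, the random walk of length $2\ell$ on the free group ends
at a given element with probability at most
$(\sqrt{2k-1}/k)^{2\ell}\le k^{-\ell/2}$. Hence
$$\nu(g\Lambda)^2\le(\nu*\nu)(\Lambda)\le|W|\,k^{-\ell/2}
\le p^{-1/400+o(1)}.$$
So $\nu$ satisfies the coset condition of Lemma \ref{flat} with
$\gamma=10^{-3}$, and then so do its convolution powers. Repeated use of
that lemma gives an absolute constant $J$ such that the $J$th convolution
power of $\nu$ has $2$-norm at most $p^{-3/2+\gamma}$. As
$|\Gamma_p|\le p^3$, the trace of $M^{2J\ell}$ is at most $p^{2\gamma}$.

The operator $M$ is self-adjoint and commutes with left translations. By a
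theorem of Frobenius, nontrivial irreducible representations of $\Gamma_p$
have dimension at least $(p-1)/2$. So every eigenvalue $\theta$ of $M$ on
the functions with average zero has at least this multiplicity. It follows
that $\theta^{2J\ell}\le p^{-1/2}\le k^{-100\ell}$, and we may take
$c_0=50/J$.
\end{proof}

It is classical that
$U=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$V=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely
generate a free group. Hence so do the three matrices
$$u_j=V^jUV^{-j}\qquad(j=0,1,2).$$
The norm of $u_j^r$ is $O(1+|r|)$. Modulo an odd prime $p$, the matrices
$u_0$ and $u_1$ are unipotent with different fixed lines, so they generate
$\Gamma_p$.

We think of the cosets $y\gen{u_j}$ as lines. (Along $y\gen{u_0}$ the first
column is constant, and the second runs through a line of the affine plane
of order $p$.) The next lemma is analogous to the fact that lines of
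different parallel classes meet. It applies to any union of long segments
of lines, even if their length is bounded as $p$ grows.

\begin{lemma}\label{meet}
Let $i,j\in\{0,1,2\}$ be distinct, let $e\ge1$ be an integer and let
$\delta>0$. There is $\eta>0$ such that, for all sufficiently large $p$,
every $f:\Gamma_p\to[0,1]$ with $\E|f(yu_j)-f(y)|\le\eta$ satisfies
$$\E\,f(y)f(yu_i^e)\ge(\E f)^2-\delta.$$
\end{lemma}

\begin{proof}
The matrices $s_r=u_j^ru_i^eu_j^{-r}$, for $1\le r\le k$, freely generate a
free group and have norm $O(ek^2)$. Choose $k\ge4$ so large that these
norms are at most $k^3$ and $k^{-c_0}\le\delta/2$. Put $\eta=\delta/(4k)$.
Substituting $yu_j^{-r}$ for $y$ gives
$$\E\,f(y)f(ys_r)=\E\,f(yu_j^{-r})f(yu_i^eu_j^{-r})
\le\E\,f(y)f(yu_i^e)+2k\eta.$$
The average of the left side over $r$ is $\E(f\cdot Mf)$. By Lemma
\ref{spec}, this is at least $(\E f)^2-k^{-c_0}$.
\end{proof}

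\subsection{A family of paths that needs four layers}

\begin{theorem}\label{tile}
For every $\eps>0$ there are a finite group $\Gamma$, a $6$-regular Cayley
graph $B=\Cay(\Gamma,\{t_0,t_1,t_2\})$, and an element $w\in\Gamma$ of
length $\lambda\ge3$ with the following property. Consider any family of
paths in $B$, repetitions allowed, each joining some $x$ to $xw$. If every
vertex lies on at most three of them, then the family has at most
$\eps|\Gamma|/\lambda$ members.
\end{theorem}

\begin{proof}
We may assume $\eps<1$, and it is enough to prove the bound
$6\eps|\Gamma|/\lambda$. We choose an integer $a\ge2$, then an integer $b$,
and then a prime $p$, each large in terms of $\eps$ and the earlier
choices. Put
$$t_0=u_0,\qquad t_1=u_0^{-1}u_1,\qquad t_2=u_1^{-a}u_2 .$$
These form another basis of $F(u_0,u_1,u_2)$. Let $\Gamma=\Gamma_p$ and
$$w=u_2^b=\bigl((t_0t_1)^at_2\bigr)^b,\qquad\lambda=b(2a+1).$$
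For large $p$ the graph $B$ is $6$-regular, with girth greater than
$\lambda+\lambda/\eps$. In particular $w$ has length $\lambda$. Let $P_x$
be the path that starts at $x$ and spells the displayed word.

Every other path from $x$ to $xw$ has more than $\lambda/\eps$ vertices.
So the family has at most $3\eps|\Gamma|/\lambda$ members that are not of
the form $P_x$. Let $X$ be the set of $x$ such that $P_x$ is in the family.
Each $P_x$ occurs at most three times, so it remains to show that
$|X|\le\eps|\Gamma|/\lambda$. Suppose not.

For $0\le j<b$ and $0\le i<a$, the path $P_x$ contains the vertices
$xu_2^ju_1^i$ and $xu_2^ju_1^iu_0$, and these $2ab$ vertices are distinct.
Define
$$g(y)=|\{(x,j): x\in X,\ 0\le j<b,\ xu_2^j=y\}|,\qquad
f(y)=\sum_{i=0}^{a-1}g(yu_1^{-i}).$$
At least $f(y)+f(yu_0)$ paths of the family contain $yu_0$. Therefore
\begin{equation}\label{three}
f(y)+f(yu_0)\le3\qquad\mbox{for all }y\in\Gamma .
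\end{equation}
In particular $g\le f\le3$. The number $\beta=\E g=b|X|/|\Gamma|$ satisfies
$\eps/3\le a\beta\le3$.

We first show that the paths often run together in pairs. We have
$$\E|g(yu_2)-g(y)|\le2|X|/|\Gamma|\le6/b.$$
Since $b$ is large, Lemma \ref{meet} applies to $g/3$ with $j=2$, $i=1$,
$\delta=\eps^2/(162a^2)$ and each $e=1,\dots,a-1$. It gives
$\E\,g(y)g(yu_1^e)\ge\beta^2-9\delta\ge\beta^2/2$. As $g$ takes integer
values,
$$\E\,f(f-1)\ge\sum_{i\ne i'}\E\,g(yu_1^{-i})g(yu_1^{-i'})
\ge\frac{a(a-1)\beta^2}{2}\ge\frac{\eps^2}{36}.$$
Let $\chi$ be the indicator function of $\{y:f(y)\ge2\}$. Since
$f(f-1)\le6\chi$, we get $\E\chi\ge\eps^2/216$. This bound does not depend
on $a$.

Now we show that two such pairs cross. We have
$$\E|\chi(yu_1)-\chi(y)|\le\E|f(yu_1)-f(y)|\le2\beta\le6/a.$$
Since $a$ is large, Lemma \ref{meet} applies to $\chi$ with $j=1$, $i=0$,
$e=1$ and $\delta=\frac12(\eps^2/216)^2$. It gives
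$\E\,\chi(y)\chi(yu_0)>0$. So $f(y)\ge2$ and $f(yu_0)\ge2$ for some $y$,
contrary to (\ref{three}).
\end{proof}

\subsection{Construction of the graph $G$}

Theorem \ref{tile} concerns only pairs $x,xw$, and a minor has no reason to
join those pairs. We now construct a graph in which it must. Each vertex
will have a position in a torus of high dimension, and a direction. One
generator changes the position. To advance twice in the same direction, a
path must in between cross a copy of $B$ from some $x$ to $xw$. Every other
nearby direction will be almost orthogonal.

Fix $\eps>0$, and take $\Gamma,B,w,\lambda$ from Theorem \ref{tile}. Put
$T=\lceil(6\lambda/\eps)^2\rceil+2$. Consider the infinite group
$$\Delta=\Gamma*F(r_0,r_1,r_2,\sigma),\qquad\mbox{generated by}\qquad
S=\{t_0,t_1,t_2,r_0,r_1,r_2,\sigma\}.$$
We speak of $t$-edges, $r$-edges and $\sigma$-edges in its Cayley graph and
in those of its quotients. Let $z=w\sigma$. Then also
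$\Delta=\Gamma*F(r_0,r_1,r_2,z)$, so $z$ commutes only with its own powers.

\begin{lemma}\label{rep}
For arbitrarily large $N$ there are a homomorphism $A$ from $\Delta$ to the
group of $N\times N$ signed permutation matrices, and a vector
$v\in\{-1,1\}^N$, such that:
\begin{enumerate}
\item[(a)] $A$ is injective on $\Gamma$ and on the elements of length at
most $T$;
\item[(b)] $A(z)v=v$, and the order $\omega$ of $A(z)$ is at most $N$;
\item[(c)] every vector in $\{-1,1\}^N$ equals $A(g)v$ for some
$g\in\Delta$;
\item[(d)] $|\gen{A(g)v,v}|\le N/T^2$ for every $g$ of length at most $T$
that is not a power of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be large. Send each $r_i$ to $u_i$ modulo a large prime $p'$. This
maps $\Delta$ onto $\Gamma*\Gamma_{p'}*F(\sigma)$, injectively on the
elements of length at most $R$. A free product of residually finite groups
is residually finite \cite{Gru}. So there is a homomorphism $\phi$ from
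$\Delta$ onto a finite group $\Pi$, injective on the elements of length at
most $R$, with
$$\phi(r_2)\in\gen{\phi(r_0),\phi(r_1)}.$$
Let $N=|\Pi|$ and $Z=\gen{\phi(z)}$. If $g$ is not a power of $z$, then
$[g,z]\ne1$, so $\phi(g)\notin Z$ once $R$ is large in terms of $g$.
Applying this to the powers of $r_0$ shows that $N/|Z|\to\infty$ as
$R\to\infty$.

Index the coordinates by $\Pi$. Let $Q(g)$ be the permutation matrix of
left multiplication by $\phi(g)$, and let $\rho$ be the matrix that changes
the sign of one fixed coordinate. Define $A$ to agree with $Q$ on $\Gamma$,
$r_0$, $r_1$ and $\sigma$, and put $A(r_2)=\rho Q(r_2)$. Then (a) holds for
large $R$. The image of $A$ contains $Q(r_2)$, because $Q(r_2)$ is a word
in $Q(r_0)$ and $Q(r_1)$. Hence it contains every $Q(g)$ and also $\rho$.
By conjugation it contains all sign changes. So (c) holds for any choice of
$v$.

Choose $v$ constant on each right coset $Zx$, with independent uniform
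signs on different cosets. Then (b) holds. Let $g$ be as in (d), and write
$g'=\phi(g)$. For large $R$ we have $g'\notin Z$, so $Zx\ne Zg'x$ for all
$x$. Now $\gen{Q(g)v,v}=\sum_xv_xv_{g'x}$. The expectation of its square is
the number of pairs $(x,y)$ with $\{Zx,Zg'x\}=\{Zy,Zg'y\}$, which is at
most $2N|Z|=o(N^2)$. The number of elements $g$ in (d) does not depend on
$R$. So for large $R$, some $v$ satisfies $|\gen{Q(g)v,v}|\le N/(2T^2)$ for
all of them. Finally, $A(g)v$ and $Q(g)v$ differ in at most $T$
coordinates. This gives (d) when $N\ge4T^3$.
\end{proof}

Fix $N$, $A$, $v$ and $\omega$ as in Lemma \ref{rep}, with $N\ge16$ and
\begin{equation}\label{bigN}
(16+4N)\exp(-N/32)\le\eps/\lambda .
\end{equation}
Let $\Delta$ act on $\Z^N$ by affine maps, as follows. Each
$g\in\Gamma\cup\{r_0,r_1,r_2\}$ acts by $y\mapsto A(g)y$, and $z$ acts by
$y\mapsto A(z)y+v$. Let $\mathcal G$ be the resulting group of affine maps.
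The {\em position} $\pi(g)$ of $g$ is the image of $0$ under $g$, so that
$\pi(gg')=\pi(g)+A(g)\pi(g')$. The two ends of a $t$-edge or an $r$-edge
have the same position. Every $\sigma$-edge has the form $\{xw,xz\}$, and
\begin{equation}\label{step}
\pi(xz)-\pi(xw)=A(x)v=A(xz)v\in\{-1,1\}^N .
\end{equation}

For each integer $j$, the element $gz^{j\omega}g^{-1}$ acts as the
translation by $j\omega A(g)v$. By Lemma \ref{rep}(c), the group
$\mathcal G$ therefore contains all translations by vectors of
$2\omega\Z^N$. These form a normal subgroup of finite index.

\begin{definition}
Let $L$ be a positive multiple of $16\omega$. The graph $G=G_L$ is the
Cayley graph of $\mathcal G/L\Z^N$ with respect to the image of $S$.
\end{definition}

From now on $L$ is large in terms of all the other parameters, and $n$ and
$D$ are the order and the diameter of $G$. By Lemma \ref{rep}(a), the graph
$G$ is $14$-regular, and its $t$-edges form $n/|\Gamma|$ disjoint copies of
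$B$. The positions of its vertices lie in $\Z_L^N$. On $\Z_L^N$ we use the
metric $d$ given by the sum of the cyclic distances in the $N$ coordinates.

\begin{lemma}\label{geom}
For large $L$ we have $n\ge(L/2\omega)^N$ and $D\le\lambda L$. Moreover,
for every $y\in\Z_L^N$ the set
$$C_y=\{x\in V(G): d(\pi(x),y)\le NL/8\}$$
has at most $n\exp(-N/32)$ vertices, and at most $(2N/L)\,n\exp(-N/32)$ of
them have any given first coordinate.
\end{lemma}

\begin{proof}
The bound on $n$ counts the translations by $2\omega\Z^N$ modulo $L$. Every
vertex is the product of a translation by some $\xi\in2\omega\Z^N$ with
$\|\xi\|_\infty\le L/2$ and one of finitely many fixed elements of
$\mathcal G$. A cube is the convex hull of its corners, so
$$\xi=\sum_{s\in\{-1,1\}^N}\xi_s\,s,\qquad\xi_s\ge0,\qquad
\sum_s\xi_s=L/2 .$$
Round each $\xi_s$ down to a multiple $\xi_s'$ of $2\omega$. The
translation by $\xi_s's$ is a conjugate of $z^{\xi_s'}$ by a fixed element,
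so it has length at most $(\lambda+1)\xi_s'+O(1)$. The remainder
$\xi-\sum_s\xi_s's$ is a bounded vector of $2\omega\Z^N$. All the implied
constants are independent of $L$. Hence
$D\le(\lambda+1)L/2+O(1)\le\lambda L$.

Now take a uniformly random vertex in one coset of the group of
translations by $2\omega\Z^N$. The coordinates of its position are
independent, and each is uniform on a coset of $2\omega\Z_L$. The cyclic
distance of each from the corresponding coordinate of $y$ lies in
$[0,L/2]$ and has mean at least $L/5$. So the sum of the last $N-1$
distances has mean at least $3NL/16$. By Hoeffding's inequality, it is at
most $NL/8$ with probability at most $\exp(-N/32)$. Independently, the
first coordinate takes a given value with probability at most
$2\omega/L\le2N/L$. Summing over the cosets proves both bounds on $C_y$.
\end{proof}

\subsection{Upper bound on $m(K_3\cart G)$}

\begin{definition}
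A {\em passage} of a path $P$ in $G$ is a maximal subpath of $t$-edges that
contains neither end of $P$ and that joins $x$ to $xw$ for some vertex $x$.
\end{definition}

\begin{lemma}\label{speed}
Let $P$ be a path in $G$ from $x'$ to $x''$, with $l$ edges and $\psi$
passages. Then
$$d(\pi(x'),\pi(x''))\le N\bigl(\psi+2\sqrt T\,\lceil l/T\rceil\bigr).$$
\end{lemma}

\begin{proof}
Cut $P$ into $\lceil l/T\rceil$ subpaths with at most $T$ edges each. The
passages of these subpaths are distinct passages of $P$. So we may assume
$1\le l\le T$. Lift $P$ to a path in $\Cay(\Delta,S)$.

Each coset $\tau=x\gen z$ determines a {\em track}, consisting of the
$\sigma$-edges $\{xz^{j-1}w,xz^j\}$ for $j\in\Z$. Every $\sigma$-edge is on
exactly one track. By (\ref{step}), each edge of the track changes the
position by $\pm v_\tau$, where $v_\tau=A(x)v$ depends only on $\tau$. Let
$k_\tau$ be the number of edges of this track on the lifted path. The sums
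below run over the tracks with $k_\tau\ge1$.

Contracting all cosets of $\Gamma$ turns $\Cay(\Delta,S)$ into a tree. In
this tree the lifted path becomes a path, and each track becomes a two-way
infinite path. So the $k_\tau$ edges that they share are consecutive on
both. Between two consecutive ones, the lifted path runs along $t$-edges
and joins some $xz^j$ to $xz^jw$. This gives a passage of $P$, and
different pairs of edges give different passages. Hence
$\psi\ge\sum_\tau(k_\tau-1)$.

If $\tau\ne\tau'$ both occur, then the lifted path has a vertex in each of
these cosets. By Lemma \ref{rep}(d), $|\gen{v_\tau,v_{\tau'}}|\le N/T^2$.
The total change of position is $\xi=\sum_\tau n_\tau v_\tau$ with
$|n_\tau|\le k_\tau$. Since $\sum_\tau k_\tau\le T$, we get
$\|\xi\|_2^2\le N(\sum_\tau k_\tau^2+1)$. By the Cauchy--Schwarz and
triangle inequalities,
$$\frac{\|\xi\|_1}{N}\le\Bigl(\sum_\tau k_\tau^2\Bigr)^{1/2}+1
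\le\sum_\tau(k_\tau-1)+\sqrt T+1\le\psi+2\sqrt T .$$
Reduction modulo $L$ does not increase distances, and the lemma follows.
\end{proof}

\begin{theorem}\label{exp}
Let $L$ be large. If a cubic $\kappa$-expander $H$ on $h$ vertices is a
minor of $K_3\cart G$, then $h\le(256/\kappa)\,\eps n/D$.
\end{theorem}

\begin{proof}
By Lemma \ref{geom}, it is enough to show that
$h\le(256/\kappa)\,\eps n/(\lambda L)$.

Since $H$ is cubic, $K_3\cart G$ contains a subdivision of it. Project the
subdivision to $G$. Each vertex $\alpha$ of $H$ goes to a vertex of $G$,
whose position we call $y_\alpha$. Each edge $e$ of $H$ goes to a walk,
which we shorten to a path $P_e$ with the same ends. An inner vertex of
$P_e$ is the image of an inner vertex of the subdivided edge. So every
vertex of $G$ is an inner vertex of at most three of the paths $P_e$, and
lies on at most nine of them.

\medskip\noindent
\textit{Case 1. For some $y\in\Z_L^N$, more than half of the vertices
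$\alpha$ satisfy $d(y_\alpha,y)<NL/16$.}

For the $L/16$ integers $j$ with $L/16\le j<L/8$, the sets
$$\{x\in V(G): jN\le d(\pi(x),y)<(j+1)N\}$$
are disjoint subsets of $C_y$. Let $Y_1$ be a smallest one. Represent first
coordinates by $0,\dots,L-1$, and let the integer $\mu$ be a median of the
first coordinates of the $y_\alpha$. Let $Y_2$ consist of the vertices of
$C_y$ with first coordinate $0$ or $\mu$. Put $Y=Y_1\cup Y_2$. By Lemma
\ref{geom} and (\ref{bigN}),
$$|Y|\le(16+4N)\exp(-N/32)\,n/L\le\eps n/(\lambda L).$$

An edge of $G$ changes each coordinate of the position by at most one. So a
component of $G-Y$ lies either beyond the shell $Y_1$ or within it. In the
second case its first coordinates are all below $\mu$ or all above $\mu$.
In every case it contains the images of at most $h/2$ vertices of $H$.

Delete from $H$ the at most $9|Y|$ edges $e$ for which $P_e$ meets $Y$.
Every remaining component has at most $h/2$ vertices. Summing the expansion
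inequality over the components shows that at least $\kappa h/2$ edges were
deleted. Hence $h\le(18/\kappa)\,\eps n/(\lambda L)$.

\medskip\noindent
\textit{Case 2. There is no such $y$.}

Then the sum of $d(y_\alpha,y_{\alpha'})$ over all unordered pairs of
vertices of $H$ is at least $h^2NL/64$. The cyclic distance between two
points of $\Z_L$ is half the number of arcs of $L/2$ consecutive points that
contain exactly one of them. So $d(y_\alpha,y_{\alpha'})$ is a nonnegative
combination of indicator functions of cuts of $H$. A cut with sides of
sizes $h_1$ and $h_2$ contains at least $\kappa h_1h_2/h$ edges. Therefore
\begin{equation}\label{far}
\sum_{\alpha\alpha'\in E(H)}d(y_\alpha,y_{\alpha'})\ge\kappa hNL/64 .
\end{equation}

Every vertex of $G$ lies on at most three passages of the paths $P_e$.
Apply Theorem \ref{tile} in each of the $n/|\Gamma|$ copies of $B$. It shows
that there are at most $\eps n/\lambda$ passages in all. The $3h/2$ paths
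$P_e$ have at most $3n+3h/2$ edges together, so
$\sum_e\lceil|E(P_e)|/T\rceil\le3n/T+3h$. Lemma \ref{speed} and (\ref{far})
now give
$$\frac{\kappa hL}{64}\le\frac{\eps n}{\lambda}+\frac{6n}{\sqrt T}
+6h\sqrt T\le\frac{2\eps n}{\lambda}+6h\sqrt T .$$
For $L\ge768\sqrt T/\kappa$ the last term is at most half of the left side.
Hence $h\le(256/\kappa)\,\eps n/(\lambda L)$.
\end{proof}

We can now deduce Result 1.

\begin{theorem}\label{main}
For every $\eps_0>0$ there are connected $14$-regular Cayley graphs $G$,
with $n/D$ arbitrarily large, such that
$m(K_2\cart G)\le m(K_3\cart G)<\eps_0n/D$.
\end{theorem}

\begin{proof}
Carry out the construction with $\eps=\kappa\eps_0/512$. By Lemma
\ref{geom}, $n/D\to\infty$ as $L\to\infty$. Let $h$ be the least even
integer greater than $\eps_0n/(2D)$, and let $H$ be a cubic
$\kappa$-expander on $h$ vertices. For large $L$ it has fewer than
$\eps_0n/D$ edges. By Theorem \ref{exp} it is not a minor of $K_3\cart G$,
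and $K_2\cart G$ is a subgraph of $K_3\cart G$.
\end{proof}

\subsection{Lower bound on $m(K_2\cart G)$}

Here we show that the factor lost in Theorem \ref{main} is at most
polylogarithmic. The argument is the one that Hatzel, Komosa, Pilipczuk and
Sorge \cite{HKPS} use for brambles. It combines the following known facts,
in which $c_1$ is a suitable absolute constant.

\begin{enumerate}
\item (Babai and Szegedy \cite{BS}) In a connected vertex-transitive graph
of diameter $D$, every set $X$ of at most half of the vertices has at least
$|X|/(2D)$ neighbors outside $X$.

\item (Chekuri and Chuzhoy \cite{CC}) Let $h,\ell\ge2$ and
$k\ge c_1h(\ell\log k)^{c_1}$, with $k\ge3$. A graph of treewidth at least
$k$ contains $h$ disjoint paths and $\ell$ mutually disjoint subgraphs
$J_1,\dots,J_\ell$ with the following property. Each $J_i$ has a set $X_i$
of $h$ vertices, one on each path, such that any two disjoint subsets of
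$X_i$ of the same size are joined by that many disjoint paths in $J_i$.

\item (Khandekar, Rao and Vazirani \cite{KRV}) For even $h$, one can choose
$O(\log^2h)$ bisections of an $h$-set adaptively, each being answered by an
arbitrary perfect matching across it, so that the union of the matchings is
a $\frac12$-expander (as a multigraph).

\item (Chuzhoy and Nimavat \cite{CN}) For $0<\alpha<1$, an
$\alpha$-expander with $h$ vertices and maximum degree at most $\ell$
contains as a minor every graph with at most
$(\alpha/\ell)^{c_1}h/(c_1\log h)$ vertices and edges.
\end{enumerate}

\begin{theorem}
There is a constant $c$ such that $m(K_2\cart G)\ge k/\log^ck$ for every
connected vertex-transitive graph $G$ with $k=n/D$ sufficiently large.
\end{theorem}

\begin{proof}
By the first fact, every balanced separator of $G$ has $\Omega(k)$
vertices, so $G$ has treewidth $\Omega(k)$. Apply the second fact with
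$\ell$ a large multiple of $\log^2k$ and an even $h=k/\log^{O(1)}k$.
Contract each of the $h$ paths in the first layer to a vertex. In round $i$
of the third fact, the bisection of these $h$ vertices splits $X_i$ into
halves. Join the halves by disjoint paths in the copy of $J_i$ in the second
layer. Together with the fibre edges at $X_i$, these paths realize a perfect
matching across the bisection. After merging parallel edges we obtain, as a
minor of $K_2\cart G$, a $\frac1{2\ell}$-expander with $h$ vertices and
maximum degree at most $\ell$. The fourth fact completes the proof.
\end{proof}

\section{Minor-Universality for $K_q\cart G$ when $q\ge c\log n$}

With logarithmically many layers, paths that meet can be separated as in
\cite{CKR}, and the averaging bound of the introduction is attained.

\begin{theorem}
There is a constant $c$ such that
$m(K_q\cart G)\ge\lfloor qn/(300D)\rfloor$ for every connected
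vertex-transitive graph $G$ with $n\ge2$ vertices and diameter $D$, and
every $q\ge c\log n$.
\end{theorem}

\begin{proof}
A graph with $m$ edges and no isolated vertices is a minor of a graph of
maximum degree at most $3$, with at most $3m$ edges and no isolated
vertices. (Replace each vertex by a path with one vertex for each incident
edge.) So let $H$ be such a graph with at most $qn/(100D)$ edges.

Map the vertices of $H$ to $G$ independently and uniformly. For each edge
$e$ of $H$, choose a uniformly random shortest path $P_e$ between the images
of its ends. By vertex-transitivity, a given vertex lies on $P_e$ with
probability at most $(D+1)/n\le2D/n$. Split $E(H)$ into four matchings. The
paths of one matching are independent, and on average at most $q/50$ of them
contain a given vertex. By Chernoff's bound, more than $q/16$ do so with
probability at most $0.9^{q/16}$. If $c$ is large, we can therefore fix an
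outcome in which every vertex of $G$ lies on at most $q/4$ of the paths.

Form a multigraph from the edges of all the $P_e$, with a loop for each path
that is a single vertex. Each vertex is incident with at most $q/2$ of these
edges. So they can be colored greedily with $q$ colors, in such a way that
edges with a common end get different colors. Move each edge of color $i$ to
layer $i$. The vertices used for different paths are then distinct. Since
the fibres are cliques, the vertices used for $P_e$ form a connected set,
which meets the fibres of both ends of $P_e$.

Each fibre still has at least $q/2$ unused vertices, and at most $q/2$
vertices of $H$ are mapped to any vertex of $G$. Give each vertex of $H$ its
own unused vertex in the fibre of its image. It is adjacent to the connected
sets of its incident edges. Hence $H$ is a minor of $K_q\cart G$.
\end{proof}

\end{document}
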